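\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\tra}{{}^t}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\EE}{{\bf E}}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the Fischler--Rivoal interpolation theorem for $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal proved that finitely many values of $E$-functions can be prescribed as the first derivatives of a single $E$-function at given non-zero algebraic points, with exact control of which of these points are singularities of its minimal differential equations. Their proof rests on the Andr\'e--Beukers linear independence theorem and on Beukers' desingularization lemma. We give a shorter proof that uses neither. It combines linear algebra with Andr\'e's theorem that every $E$-function satisfies some differential equation without non-zero finite singularity.
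\end{abstract}

\section{Introduction}

Let $\Qbar\subset\C$ be the field of algebraic numbers. Following Siegel \cite{siegel}, an {\em $E$-function} is a series $\sum_{k\geq 0} c_kx^k/k!\in\Qbar[[x]]$ with two properties:

\smallskip

$(i)$ It satisfies a non-zero linear differential equation over $\Qbar(x)$.

\smallskip

$(ii)$ For every $\varepsilon>0$ and all large $k$, the moduli of the conjugates of $c_k$ and the least common denominator of $c_0,\ldots,c_k$ are at most $k!^\varepsilon$.

\smallskip

\noindent Geometric bounds in $(ii)$ define {\em strict} $E$-functions, and everything below is valid for either class. $E$-functions are entire. They form a ring that contains $\Qbar[x]$ and $e^x$, and is stable under derivation and under $x\mapsto ax$ for $a\in\Qbar$. We write $\EE$ for the set of their values at algebraic points.

\medskip

We write differential equations in the form
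\begin{equation}\label{eqdiff}
a_my^{(m)}+\cdots+a_1y'+a_0y=P,
\end{equation}
where $a_0,\ldots,a_m,P\in\Qbar[x]$ have no common zero and $a_m\neq0$. The {\em singularities} of \eqref{eqdiff} are the zeros of $a_m$, or equivalently the poles of the functions $a_i/a_m$ and $P/a_m$. The {\em minimal inhomogeneous equation} of an $E$-function $f$ is the equation \eqref{eqdiff} of least order satisfied by $f$. Its {\em minimal homogeneous equation} is the one of least order with $P=0$. Each is unique up to a constant factor. Since $f$ is entire, a common zero of the $a_i$ would be a zero of $P$, so the equation has the same singularities as the operator on its left-hand side.

The following theorem was proved by Andr\'e \cite[\S4]{andre} in the strict sense. Lepetit \cite{lepetit} proved it in Siegel's sense, completing a sketch of Andr\'e. A new proof in the strict sense is given in \cite[Theorem 4.1]{AF}.

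\begin{theo}[Andr\'e]\label{thandre}
Every $E$-function $g$ satisfies an equation $g^{(m)}=\sum_{j=0}^{m-1}r_jg^{(j)}$ with $m\geq1$ and $r_0,\ldots,r_{m-1}\in\Qbar[x,1/x]$.
\end{theo}

This equation need not be minimal, and minimal equations can have non-zero singularities: the minimal homogeneous equation of $x-1$ is $(x-1)y'-y=0$. Motivated by a question of Andr\'e on $G$-functions, Fischler and Rivoal \cite[Theorem 3]{FR} showed that every $\xi\in\EE$ is nevertheless the value at $1$ of an $E$-function whose two minimal equations are non-singular at $1$. If $\xi$ is algebraic, a constant function will do. If not, this is the case $N=T=1$ of their main result \cite[Theorem 4]{FR}, which we prove again here.

\begin{theo}[Fischler--Rivoal]\label{thinterp}
Fix integers $N,T\geq1$, distinct points $\alpha_1,\ldots,\alpha_N\in\Qbar^*$, and numbers $\xi_{n,t}\in\EE$ ($1\leq n\leq N$, $0\leq t\leq T-1$). There are an $E$-function $f$ and an integer $\mu\geq T+1$ with the following properties.
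\begin{itemize}
\item $f^{(t)}(\alpha_n)=\xi_{n,t}$ for all these $n$ and $t$.
\item The minimal homogeneous equation of $f$ has order $\mu$. It is singular at $\alpha_n$ exactly when $\xi_{n,0},\ldots,\xi_{n,T-1}$ are linearly dependent over $\Qbar$.
\item The minimal inhomogeneous equation of $f$ has order $\mu-1$. It is singular at $\alpha_n$ exactly when $1,\xi_{n,0},\ldots,\xi_{n,T-1}$ are linearly dependent over $\Qbar$.
\end{itemize}
\end{theo}

\begin{Remark*}
We also recover the refinement noted in \cite{FR}. If a number field $\K$ contains the $\alpha_n$, and each $\xi_{n,t}$ is the value at $1$ of an $E$-function in $\K[[x]]$, then $f$ can be taken in $\K[[x]]$.
\end{Remark*}

To our knowledge, the only earlier proof is the one in \cite{FR}. It starts from Beukers' desingularization lemma \cite[Theorem 1.5]{beukers}. It then applies the Andr\'e--Beukers linear independence theorem (\cite[Corollary 1.4]{beukers}, \cite{andre2}) three times: once to find the dimension of a space of values, and once for each minimal equation. It also uses the transcendence of $e$.

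We use none of these results, because we work with the {\em coordinates} of functions in a basis of a module rather than with their values. Singularities can be read off from coordinates by taking a trace. The only link we need with values is the trivial one: independent values come from independent coordinate vectors. The converse is the Andr\'e--Beukers theorem, and it would show that dependent values force a singularity. But we are free to choose $f$, so we create that singularity directly through the choice of $f^{(T)}$. Theorem~\ref{thandre} is then the only arithmetic input. It is a deep result, but it is already an ingredient of the desingularization lemma.

From \cite{FR} we keep the plan of adding an auxiliary point, extending the data to order $\mu-1$ in three cases, and interpolating one derivative at a time. Prescribing derivatives at a point is also how Katz \cite{katz} constructs cyclic vectors, and Lemma~\ref{leminterp} below is a version of this for several points. The freeness in \S\ref{subsecmod} is a form of Beukers' lemma (compare \cite[Fact 15.2.3]{CDT}), which we obtain directly from Theorem~\ref{thandre}. Lemma~\ref{lemsing} is the classical description of the apparent singularities attached to a cyclic vector; see for instance \cite[\S4.2]{PS} in rank two.

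\bigskip

We set up the module in \S\ref{subsecmod}, prove the two lemmas in \S\ref{subsecsing} and \S\ref{subsecinterp}, and deduce Theorem~\ref{thinterp} and the remark in \S\ref{subsecfin}.

\section{Non-zero singularities: proof of Theorem~\ref{thinterp}}

\subsection{A free module and its coordinates}\label{subsecmod}

For $1\leq n\leq N$ and $0\leq t\leq T-1$, choose an $E$-function $g_{n,t}$ with $g_{n,t}(\alpha_n)=\xi_{n,t}$. This is possible by rescaling the variable. Let $\Gamma$ be the set consisting of these functions, of $1,e^x,\ldots,e^{(T+1)x}$, and of all their derivatives. Put $R=\Qbar[x,1/x]$, and let $M$ be the $R$-module of holomorphic functions on $\C^*$ spanned by $\Gamma$. It is stable under derivation.

By Theorem~\ref{thandre}, all the derivatives of an $E$-function lie in the $R$-span of finitely many of them, so $M$ is finitely generated. It is torsion-free and $R$ is a principal ideal domain, so $M$ has a basis $h_1,\ldots,h_\mu$. Since $1,e^x,\ldots,e^{(T+1)x}$ are linearly independent over $R$, we have $\mu\geq T+2$.

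For $g=\sum_i r_ih_i\in M$, with $r_i\in R$, and for $\alpha\in\Qbar^*$, define
$$
[g]_\alpha=\big(r_1(\alpha),\ldots,r_\mu(\alpha)\big)\in\Qbar^{\,\mu}.
$$
This is additive in $g$, and $[rg]_\alpha=r(\alpha)[g]_\alpha$ for $r\in R$. We shall use two immediate facts.
\begin{itemize}
\item[(a)] The vectors $[g]_\alpha$ with $g\in\Gamma$ span $\Qbar^{\,\mu}$, because $\Gamma$ spans $M$.
\item[(b)] The value $g(\alpha)=\sum_i r_i(\alpha)h_i(\alpha)$ is a $\Qbar$-linear function of $[g]_\alpha$. In particular, functions whose values at $\alpha$ are linearly independent over $\Qbar$ have linearly independent vectors $[\,\cdot\,]_\alpha$.
\end{itemize}

\subsection{Singularities and linear dependence of coordinates}\label{subsecsing}

\begin{lem}\label{lemsing}
Let $u=\tra(u_1,\ldots,u_\mu)\in M^\mu$, and assume that $[u_1]_\beta,\ldots,[u_\mu]_\beta$ is a basis of $\Qbar^{\,\mu}$ for some $\beta\in\Qbar^*$. Then $u_1,\ldots,u_\mu$ are linearly independent over $\Qbar(x)$, and $u'=Bu$ for a unique matrix $B$ over $\Qbar(x)$. A point $\alpha\in\Qbar^*$ is a pole of $B$ if and only if $[u_1]_\alpha,\ldots,[u_\mu]_\alpha$ is not a basis.
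\end{lem}

\begin{proof}
With $h=\tra(h_1,\ldots,h_\mu)$, write $h'=Ah$ and $u=Wh$, where $A$ and $W$ are matrices over $R$. The rows of $W(\alpha)$ are the $[u_i]_\alpha$. Hence $w=\det W$ does not vanish at $\beta$, and $W$ is invertible over $\Qbar(x)$. This gives the linear independence, and shows that $u'=Bu$ holds exactly for
$$
B=(W'+WA)W^{-1}.
$$
If $w(\alpha)\neq0$, this matrix has no pole at $\alpha$. If $w(\alpha)=0$, then its trace
$$
\tr B=\tr(W'W^{-1})+\tr A=\frac{w'}{w}+\tr A
$$
has a pole at $\alpha$.
\end{proof}

\subsection{Interpolation of coordinates}\label{subsecinterp}

Fix a positive integer $\alpha_0$ distinct from $\alpha_1,\ldots,\alpha_N$.

\begin{lem}\label{leminterp}
Given $E$-functions $g_{n,t}\in M$ for $0\leq n\leq N$ and $0\leq t\leq\mu-1$, there is an $E$-function $f\in M$ such that $[f^{(t)}]_{\alpha_n}=[g_{n,t}]_{\alpha_n}$ for all these $n$ and $t$.
\end{lem}

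\begin{proof}
Define $E$-functions $F_0,\ldots,F_\mu\in M$ by $F_0=0$ and
\begin{equation}\label{eqrec}
F_{t+1}=F_t+\sum_{n=0}^N Q_{n,t}\cdot\big(g_{n,t}-F_t^{(t)}\big),
\qquad
Q_{n,t}=\frac{(x-\alpha_n)^t}{t!}\prod_{m\neq n}\Big(\frac{x-\alpha_m}{\alpha_n-\alpha_m}\Big)^{t+1}.
\end{equation}
For $s\leq t$, the number $Q_{n,t}^{(s)}(\alpha_m)$ is $1$ if $(m,s)=(n,t)$, and $0$ otherwise. By Leibniz's rule, for $g\in M$ and $s\leq t$, the vector $[(Q_{n,t}\,g)^{(s)}]_{\alpha_m}$ is therefore $[g]_{\alpha_n}$ if $(m,s)=(n,t)$, and $0$ otherwise. It follows that for every $n$,
$$
[F_{t+1}^{(s)}]_{\alpha_n}=[F_t^{(s)}]_{\alpha_n}\quad(s<t),
\qquad
[F_{t+1}^{(t)}]_{\alpha_n}=[g_{n,t}]_{\alpha_n}.
$$
So $f=F_\mu$ has the required property.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thinterp}}\label{subsecfin}

So far $g_{n,t}$ has been fixed for $n\geq1$ and $t\leq T-1$. We now choose the remaining $g_{n,t}$ ($0\leq n\leq N$, $0\leq t\leq\mu-1$) in $\Gamma$, which contains $0$ and $1$. Working at one point $\alpha_n$ at a time, we write $[\,\cdot\,]$ for $[\,\cdot\,]_{\alpha_n}$ and consider the two families of $\mu$ vectors
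$$
\calU_n=\big([g_{n,0}],\ldots,[g_{n,\mu-1}]\big),
\qquad
\calV_n=\big([1],[g_{n,0}],\ldots,[g_{n,\mu-2}]\big).
$$
For $n\geq1$ there are three cases, linear dependence being understood over $\Qbar$. Recall that $T\leq\mu-2$.

\begin{enumerate}
\item {\em The numbers $1,\xi_{n,0},\ldots,\xi_{n,T-1}$ are independent.} By (b), so are $[1],[g_{n,0}],\ldots,[g_{n,T-1}]$. Use (a) to complete them to a basis $\calV_n$, and take $g_{n,\mu-1}=1$. Then $\calU_n$ is the same basis in another order.

\item {\em The numbers $\xi_{n,0},\ldots,\xi_{n,T-1}$ are independent, and $1$ lies in their span.} By (b), the vectors $[g_{n,0}],\ldots,[g_{n,T-1}]$ are independent. Use (a) to complete them to a basis $\calU_n$, starting with $g_{n,T}=1$ if $[1]$ is not already in their span. Then $[1]$ lies in the span of $[g_{n,0}],\ldots,[g_{n,T}]$, so $\calV_n$ is not a basis.

\item {\em The numbers $\xi_{n,0},\ldots,\xi_{n,T-1}$ are dependent.} Take $g_{n,t}=0$ for $t\geq T$. Both families contain the zero vector, so neither is a basis.
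\end{enumerate}
For $n=0$ we proceed as in the first case, starting from the non-zero vector $[1]$ alone. Thus $\calU_0$ and $\calV_0$ are bases.

\medskip

Let $f$ be the $E$-function given by Lemma~\ref{leminterp}. By (b), we have $f^{(t)}(\alpha_n)=g_{n,t}(\alpha_n)=\xi_{n,t}$ for $n\geq1$ and $t\leq T-1$. This is the first assertion of the theorem.

The entries of
$$
u=\tra(f,f',\ldots,f^{(\mu-1)})
\qquad\text{and}\qquad
v=\tra(1,f,\ldots,f^{(\mu-2)})
$$
have coordinate vectors $\calU_n$ and $\calV_n$ at $\alpha_n$. Hence Lemma~\ref{lemsing} applies to both, with $\beta=\alpha_0$. The last rows of the two resulting systems are equations
$$
f^{(\mu)}=\sum_{i=0}^{\mu-1}p_if^{(i)}
\qquad\text{and}\qquad
f^{(\mu-1)}=q+\sum_{i=0}^{\mu-2}q_if^{(i)}
$$
with coefficients in $\Qbar(x)$. The entries of $u$, and those of $v$, are linearly independent over $\Qbar(x)$. So these are, after clearing denominators, the minimal homogeneous and inhomogeneous equations of $f$, and their orders are $\mu$ and $\mu-1$.

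All other rows of the two matrices consist of zeros and ones, so the poles of each matrix are the singularities of the corresponding equation. By Lemma~\ref{lemsing}, the homogeneous equation is singular at $\alpha_n$ exactly when $\calU_n$ is not a basis, that is, in case~3. The inhomogeneous equation is singular at $\alpha_n$ exactly when $\calV_n$ is not a basis, that is, in cases 2 and~3. This proves Theorem~\ref{thinterp}.

\medskip

Finally, under the hypotheses of the remark, the functions $g_{n,t}$ of \S\ref{subsecmod} can be chosen in $\K[[x]]$. Then $\Gamma\subset\K[[x]]$ and $Q_{n,t}\in\K[x]$, so \eqref{eqrec} gives $f\in\K[[x]]$. \qed

\bigskip

\noindent Keywords: $E$-functions, minimal differential equations, apparent singularities, cyclic vectors.

\bigskip

\noindent MSC 2020: 11J91 (Primary), 34M03 (Secondary)

\end{document}
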